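\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Non-birational bicanonical maps]{Varieties with simple Albanese variety and non-birational bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Let $X$ be a variety of general type and maximal Albanese dimension, of dimension at least $3$, whose Albanese variety is simple. We prove that its bicanonical map has degree $1$ or $2$, and we classify the varieties for which the degree is $2$. In every dimension they are of exactly four explicit types.

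\section{Introduction}

Which varieties of general type have a non-birational bicanonical map? For curves, these are the curves of genus $2$. For surfaces the question goes back to Du Val (see \cite{BCP}), and the difficult cases have $\chi=1$. A typical result bounds the degree of the map and then describes the exceptions as explicit covers, as Zhang \cite{Zh1} does for $p_g=q=1$, $K^2=7$.

Barja, Lahoz, Naranjo and Pareschi \cite{BLNP} posed the problem in all dimensions for varieties of maximal Albanese dimension. The basic case is that of primitive varieties, which include those with simple Albanese variety. For primitive $X$ with $q(X)>\dim X$ they proved that theta divisors are the only exceptions. For $q(X)=\dim X$ they noted the example (II) below, and left open whether there are others and what they are. Zhang \cite{Zh2} proved that $\chi(\omega_X)=1$ in this case if the Albanese variety is simple. Under that hypothesis we give the whole classification.

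We need one construction. Let $(B,L)$ be a simple polarized abelian variety of type $(1,\dots,1,2)$. The pencil $|L|$ gives a map $B\dashrightarrow\PP^1$, equivariant for the group $G=K(L)\cong(\mathbb Z/2)^2$ of translations preserving $L$. Given a smooth connected curve $C$ with a $G$-action and a finite equivariant map $C\to\PP^1$, put
$$X(B,C)=(B\times_{\PP^1}C)/G.$$

\begin{Theorem}\label{main}
Let $X$ be a smooth projective variety of general type and maximal Albanese dimension, with $n=\dim X\geq3$ and $\mathrm{Alb}(X)$ simple. If the bicanonical map of $X$ is not birational, then it has degree $2$, and $X$ is birational to one of the following:
\begin{enumerate}
\item[(I)] the theta divisor of a principally polarized abelian variety;
\item[(II)] a double cover of a principally polarized abelian variety $(A,\Theta)$, branched along a reduced divisor in $|2\Theta|$;
\item[(III)] $X(B,C)$, where $C$ is rational and $C\to\PP^1$ has degree $3$;
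\item[(IV)] $X(B,C)$, where $C$ is elliptic, $C\to\PP^1$ has degree $2$, and $C/G$ is rational.
\end{enumerate}
Conversely, any such data on a simple abelian variety give a variety of general type and maximal Albanese dimension, with simple Albanese variety and non-birational bicanonical map.
\end{Theorem}

\begin{Remark}
Type (III) is the higher-dimensional form of the Chen--Hacon surfaces \cite{CH}, presented as by Alessandro and Catanese \cite{AC}. Type (IV) is related in the same way to some of the double covers of Penegini and Polizzi \cite{PeP1}. The analogues of their quadruple covers \cite{PeP2} appear in the proof, and turn out to have birational bicanonical map. Non-simple Albanese varieties are not treated here.
\end{Remark}

Section \ref{tools} collects the tools, and attaches to $X$ a finite set $Z\subset\mathrm{Pic}^0(X)$ where cohomology jumps. In Section \ref{degree} we study $Z$ and the bicanonical involution. Sections \ref{empty} and \ref{nonempty} treat the cases $Z=\emptyset$ and $Z\neq\emptyset$. Section \ref{exist} proves the converse.

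The main difficulty is that the degree of the Albanese map is not bounded a priori. When $Z=\emptyset$, the multiplication law of the Albanese cover has an extra symmetry. It forces the ramification divisor to be proportional to a polarization, and Riemann--Roch then bounds the degree. When $Z\neq\emptyset$, we compare several $\bar\partial$-primitives of the same forms and find that the canonical pencil is a fibration with double fibres. This determines $X$.

\textbf{Notations and conventions:} The ground field is $\CC$. A point of a Picard variety, a lift of it to the universal cover, and the corresponding line bundle share one letter. Pull-backs are often omitted. A divisor on $X$ is \emph{exceptional} if the Albanese map contracts it.

\section{Basic tools}\label{tools}

\subsection{Simple abelian varieties}
On a simple abelian variety, every nonzero effective divisor is ample, no nonzero $1$-form vanishes on a subvariety of positive dimension, and the conormal lines of a prime divisor span the space of $1$-forms. Recall also that a weight one representation of the theta group of an ample line bundle $L$ has dimension divisible by $h^0(L)$.

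\begin{Lemma}\label{small}
Let $L$ be ample on a simple abelian variety $B$ of dimension $n\geq3$. Suppose that the map $\psi$ defined by $|L|$ has image of dimension at most $2$. Then every effective divisor algebraically equivalent to $L$ is reduced and irreducible, $h^0(L)\leq3$, and $\psi$ is dominant.
\end{Lemma}
\begin{proof}
Suppose that $L-D$ is ample for a prime divisor $D$. A general translate $D_t$ is not a fixed component of $|L-D_t|$. Otherwise $L-2D_t$ would be effective for general $t$, hence ample, and $h^0(L-2D)=h^0(L-D)$, against Riemann--Roch. So near a general point $z$, a general $D_t$ through $z$ coincides with a member of $|L|$. The conormals of these $D_t$ span, so $\psi$ is an immersion at $z$, a contradiction. This proves the first assertion.

If the image is a curve, it follows that it is a line. Suppose it is a surface. Let $M$ be a $K(L)$-equivariant resolution of it, with hyperplane class $N$. Since $B$ is simple, $q(M)=0$. The nonzero map $\psi^*K_M\to\Omega^2_B$ shows that $-\psi^*K_M$ is effective. It is nontrivial, since otherwise a constant $1$-form would vanish on the fibres of $\psi$.

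The space $H^0(K_M+N)$ has weight one. If it were nonzero, $K_M+N$ would move, and $L=\psi^*(K_M+N)-\psi^*K_M$ would contradict the first assertion. So the general hyperplane section is rational, and the image is a surface of minimal degree. If $h^0(L)\geq4$, it is a scroll or the Veronese surface. Then some hyperplane section contains two moving curves, which is again impossible.
\end{proof}

\subsection{The bundle $\E$}
Let $L$ be a symmetric ample line bundle on $B=V/\Lambda$. Put $U=H^0(B,L)$, $\ell=\dim U$ and $A=\mathrm{Pic}^0(B)$, and let $\varphi:B\to A$ be the isogeny with kernel $G=K(L)$ defined by $L$. Let $\E$ be the bundle on $A$ with fibres $H^0(L\otimes y)^*$. By \cite{Mu}, it is simple, its twists $\E\otimes\xi$ $(\xi\in B)$ have one section and no higher cohomology, and
$$\varphi^*\E=U^*\otimes L,\qquad \mathrm{ch}(\E)=\ell e^\lambda,\qquad \varphi^*\lambda=c_1(L).$$
We regard elements of $U$ as canonical theta functions on $V$. Let $v(z)\in U^*$ be evaluation at $z$, and let $\iota$ be the involution of $U$ induced by $z\mapsto-z$. The section of $\E\otimes\xi$ is $v_\xi(z)=v(z+\xi)$.

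\begin{Lemma}\label{parity}
Every $Q\in H^0(\E\otimes\E\otimes\xi)$ satisfies $Q(-z-\xi)=\iota\,Q(z)^{t}$, where $t$ exchanges the factors.
\end{Lemma}
\begin{proof}
The products $v(z+\zeta)\otimes v(z+\xi-\zeta)$ satisfy the identity, and they span by \cite[Theorem 2.5]{PP}.
\end{proof}

\subsection{Known results}
Let $X$ be as in Theorem \ref{main}, with non-birational bicanonical map $\phi$ and Albanese map $a:X\to A$. For $i>0$ the locus $\{\xi: H^i(\omega_X\otimes\xi)\ne0\}$ is a finite set of torsion points \cite{GL,Si}. If $q(X)>n$, then $X$ is of type (I) by \cite[Theorem A]{BLNP}. \emph{Until Section \ref{exist} we assume $q(X)=n$.}

\begin{Theorem}[\cite{Zh2}]\label{zhang}
We have $\chi(\omega_X)=1$, and $|2K_X|$ separates the points of a general fibre of $a$.
\end{Theorem}

Put $B=\mathrm{Pic}^0(X)$, $W=H^0(\Omega^1_X)$ and $k=\deg a$, and let $\theta$ generate $\bigwedge^nW$. Write $a_*\omega_X=\OO\theta\oplus\F$, where $\F$ is the kernel of the trace. We recall the description of $\F$ used in \cite{CH} and \cite[\S\S2--3]{BLNP}.

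The sheaf $\F$ is M-regular and $\chi(\F)=1$. So the Fourier--Mukai transform of its derived dual is a torsion-free sheaf $L\otimes I_Z$ of rank one on $B$, with fibres $H^0(\F\otimes\xi)^*$. The scheme $Z$ is finite, and is supported at the points where $\F\otimes\xi$ has higher cohomology. The general fibre of $\F^\vee$ is $H^0(L\otimes I_Z\otimes y)$, so $L$ is ample. We choose the origin of $A$ so that $L$ is symmetric. Inverting the transform gives
\begin{equation}\label{res}
0\to\HH\to\E\to\F\to0,\qquad k-1=\ell-\mathrm{length}\,Z,
\end{equation}
with $\HH$ homogeneous. If $Z$ is reduced, then $\HH=\bigoplus_{\eta\in Z}\eta^{-1}$.

At a point $\eta\in Z$ the ideal $I_Z$ has projective dimension $n-1$, so $H^{n-1}(\F\otimes\eta)\neq0$. As $q(X)=n$, we get $0\notin Z$. Hence
$$H^0(\Omega^p_X)=\textstyle\bigwedge^pW\quad(p<n),\qquad p_g(X)=2 .$$

Write the map $a^*\E\to\omega_X$ as $s\theta$, where $s$ is a meromorphic section of $a^*\E^\vee$. On the connected cover $X'=X\times_AB$ we view $s$ as a function with values in $U$. Put $f=v(s)$. Then $H^0(K_X)=\langle\theta,f\theta\rangle$.

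For general $z$, the fibre of $\F^\vee$ is $U_z=\{t\in U:t|_{z+Z}=0\}$. It is also the space of functions of trace zero on the points $x_1,\dots,x_k$ over $z$. Let $w_i\in U_z^*$ be evaluation at $x_i$, and put $s_i=s(x_i)$, $f_i=f(x_i)$. Then
\begin{equation}\label{dual}
\sum s_i=0,\quad \sum w_i=0,\quad w_i(s_j)=\delta_{ij}-\tfrac1k,\quad t=\sum w_i(t)s_i\quad(t\in U_z).
\end{equation}
We drop the index when working on one sheet. The bilinear forms $q_0=\sum w_i^2$ and $q_1=\sum f_iw_i^2$ satisfy
\begin{equation}\label{forms}
q_0(s,t)=w(t),\qquad q_1(s,t)=f\,w(t)-\tfrac1k v(t)\qquad(t\in U_z).
\end{equation}

\section{The degree of the bicanonical map}\label{degree}

\subsection{The involution}
For general $x\in X$, let $D_x\subset B$ be the zero divisor of $s(x)\in H^0(L\otimes a(x))$. These sections generate $L\otimes I_Z$ locally, because evaluations at general points span $H^0(\F\otimes\xi)^*$. The first part of the next proof follows an idea of \cite{BLNP}.

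\begin{Lemma}\label{inv}
The set $Z$ is symmetric, and every component of $D_x$ contains it. If $D_x$ is irreducible, then $\phi$ has degree $2$, and its involution $\sigma$ satisfies $a\circ\sigma=-a$.
\end{Lemma}
\begin{proof}
Let $\mathcal D\subset X\times B$ be the divisor swept out by the $D_x$. For general $\xi$, the only member of $|K_X+\xi|$ is $\mathcal D_\xi$ plus a fixed divisor. Suppose $\mathcal D=\mathcal D'+\mathcal D''$ with both parts nonzero. The classes of their fibres define two affine maps $B\to B$, each constant or surjective. If one is constant, then $|K_X+\xi|$ moves. If both are surjective, its member contains infinitely many $\mathcal D'_{\xi'}$. Both are absurd, so $\mathcal D$ is reduced and irreducible. Thus $D_x$ is reduced, and monodromy permutes its components transitively. In particular all of them contain the set $Z$.

Let $x\neq y$ be a general pair with $\phi(x)=\phi(y)$. The products of sections of $K_X+\xi$ and $K_X-\xi$ give
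$$D_x+(-1)^*D_x=D_y+(-1)^*D_y .$$
By Theorem \ref{zhang}, $a(x)\ne a(y)$, so $D_x\neq D_y$. Hence some component of $D_x$ lies in $(-1)^*D_y$, and therefore contains $-Z$. As $x$ is general, $-Z\subset Z$. If $D_x$ is irreducible, then $D_y=(-1)^*D_x$, so $a(y)=-a(x)$. By Theorem \ref{zhang} the point $y$ is unique.
\end{proof}

We shall see that $D_x$ is always irreducible. Once $\sigma$ exists, we choose a model on which it is biregular. It fixes $\theta^2$, so it acts trivially on $H^0(2K_X)$, and $\sigma^*f=f$.

\begin{Lemma}\label{fixed}
If $D_x$ is irreducible, the fixed part of $|K_X|$ is exceptional.
\end{Lemma}
\begin{proof}
Let $D\in|K_X|$ be general, with moving part $D_1$. Suppose that the reduced sum $D_2$ of the non-exceptional fixed components is nonzero. Both are $\sigma$-invariant, and $\bigwedge^{n-1}W$ injects into each $H^0(\omega_{D_i})$. So the $(-1)^{n-1}$-eigenspace of $H^0(\omega_D)$ has dimension at least $2n$. Consider the equivariant exact sequence
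$$H^0(\omega_X(D))\to H^0(\omega_D)\to H^1(\omega_X).$$
On the first space $\sigma$ is a scalar, equal to $(-1)^n$ because that space contains $\theta$. The last space has dimension $n$. This is a contradiction.
\end{proof}

\subsection{The jumping points}

\begin{Proposition}\label{jump}
The scheme $Z$ is reduced. For $\eta\in Z$ there is a form $u_\eta\in H^0(\Omega^1_X\otimes\eta)$ such that
$$u_\eta\wedge:\textstyle\bigwedge^{p-1}W\longrightarrow H^0(\Omega_X^p\otimes\eta)$$
is an isomorphism for $1\le p\le n$. Moreover $u_\eta\wedge u_{\eta'}=0$ for all $\eta,\eta'\in Z$. If $Z\neq\emptyset$, then $D_x$ is irreducible.
\end{Proposition}
\begin{proof}
By the linearity theorem of \cite{GL}, the minimal free resolution of $I_Z$ at $\eta$ is $H^\bullet(X,\eta^{-1})\otimes\OO$, with differential given by cup product with $H^1(\OO_X)$. Conjugating, the complex $(H^0(\Omega^\bullet_X\otimes\eta),\wedge\omega)$ is exact in degrees less than $n$ for every nonzero $\omega\in W$.

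Let $0\neq u\in H^0(\Omega^1_X\otimes\eta)$. We claim that $u\wedge\omega_1\wedge\omega_2\ne0$ for independent $\omega_1,\omega_2\in W$. Otherwise, for each nonzero $\omega\in\langle\omega_1,\omega_2\rangle$, there is a unique $u_\omega$ with $u\wedge\omega_1=u_\omega\wedge\omega$. It is holomorphic and homogeneous of degree $-1$ in $\omega$, hence zero. So $u\wedge\omega_1=0$, against exactness.

Since $-\eta\in Z$, there is a nonzero $u'\in H^0(\Omega^1_X\otimes\eta^{-1})$. The element $u\wedge u'$ of $\bigwedge^2W$ is decomposable and is killed by $u$, so it vanishes by the claim. Hence all forms in $H^0(\Omega^1_X\otimes\eta)$ are pointwise proportional. It follows that
$$H^0(\Omega^1_X\otimes\eta)\otimes W\to H^0(\Omega^2_X\otimes\eta)$$
is injective. This is clear if the first factor is a line. Otherwise, by Castelnuovo--de Franchis on an \'etale cover, its elements come from a curve, and a relation would give a nonzero element of $W$ vanishing on a fibre. The injectivity means that the maximal ideal kills $\mathcal Ext^n(\OO_Z,\OO)$ at $\eta$. So $Z$ is reduced, and the resolution is the Koszul complex. This gives the isomorphisms.

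Suppose $u_\eta\wedge u_{\eta'}\neq0$. Then $\eta'\neq\pm\eta$, and $\eta+\eta'\in Z$ because $n>2$. So $u_\eta\wedge u_{\eta'}=u_{\eta+\eta'}\wedge\omega$ with $0\neq\omega\in W$. On an \'etale cover, the forms $u_\eta,u_{\eta'},\omega$ have product zero. Their pairwise products are nonzero with distinct characters, hence independent. By the generalized Castelnuovo--de Franchis theorem \cite[Theorem 1.14]{Cat}, the three forms come from a surface. Then $\omega$ vanishes on the fibres, which is impossible.

Finally, $D_x$ is smooth at a reduced point of $Z$, and all its components pass through that point.
\end{proof}

\section{The case when $Z=\emptyset$}\label{empty}

Here $\F=\E$, $U_z=U$ and $k=\ell+1$. If $\ell=1$, then $X$ is of type (II), and Lemmas \ref{small} and \ref{inv} give $\deg\phi=2$. Assume $\ell\geq2$.

\subsection{A symmetry of the multiplication}

\begin{Lemma}\label{sym}
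There is a multilinear form $c(e,e';t,t')$, symmetric in $e,e'\in U^*$ and in $t,t'\in U$, such that for general $z$ and $v=v(z)$
\begin{equation}\label{c}
c(v,e;t,t')=\sum_i e(s_i)\,w_i(t)\,w_i(t').
\end{equation}
\end{Lemma}
\begin{proof}
Since $\E$ is indecomposable, $\CC(X)/\CC(A)$ has no proper intermediate field. The function $f$ is nonzero of trace zero, so the $f_i$ are distinct. On $\CC\oplus U$, with first coordinate $\epsilon$, we have
$$\sum(\epsilon+w_i)^2=k\epsilon^2+q_0,\qquad \sum f_i(\epsilon+w_i)^2=2\epsilon v+q_1 .$$
By uniqueness of simultaneous diagonalization, $q_0$, $q_1$ and $v$ determine the $w_i$. Both $q_0$ and $q_1$ are sections of $\E\otimes\E$. So by Lemma \ref{parity}, $\iota$ carries the $w_i$ and $s_i$ over $z$ to those over $-z$.

Put $b(z,z')=\sum s_i(z')w_i^2$, with $s_i,w_i$ taken over $z$. We have just shown that $b(-z,-z')=\iota b(z,z')$. For fixed $\xi$, the form $b(z,z+\xi)$ is the pairing $(g,g')\mapsto\mathrm{Tr}(gg'v_\xi(s)\theta)$, so it is a section of $\E\otimes\E\otimes\xi$. Lemma \ref{parity} gives $b(-z',-z)=\iota b(z,z')$. Therefore $b(z,z')=b(z',z)$. Being linear in $v(z')$, the form $b$ is also linear in $v(z)$.
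\end{proof}

The algebra of functions on the fibre over $z$ is $\CC\oplus U$, with product
$$t\cdot t'=\tfrac1kq_0(t,t')+c_t(t'),\qquad c_t(t')=c(v,\cdot\,;t,t').$$
Taking the trace of multiplication by $t\cdot t'$ gives $(1-\frac2k)q_0(t,t')=\mathrm{tr}(c_tc_{t'})$. So $q_0$ is quadratic in $v$.

Let $M$ be the normalization of the image of $B$ under $|L|$. Put $m=\dim M$, and write $L$ also for $\OO_M(1)$. The product makes $\OO_M\oplus (U\otimes L^{-1})$ an algebra. We obtain a finite flat $G$-equivariant cover $Y\to M$, with $Y$ integral and $X'$ birational to $B\times_MY$. Formulas \eqref{dual} and \eqref{c} hold for general $v$ in the cone over $M$.

Let $\omega=\omega_{Y/M}=\OO_M\oplus(U^*\otimes L)$. Its fibre at $y\in Y$ is dual to the socle of the local ring at $y$ of the fibre of $Y\to M$. The trace and the linear form $v$ are sections of $\omega$, which we call $\theta$ and $f\theta$. The sheaf $\omega\otimes L^{-1}$ is generated over $\OO_Y$ by $U^*$, because no nonzero ideal lies in $\CC\cdot1$.

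\begin{Lemma}\label{gor}
The locus $\Sigma\subset Y$ where $\omega$ is not invertible has dimension at most $1$. On it, $\omega$ has fibres of dimension $2$, and $f\theta$ vanishes nowhere.
\end{Lemma}
\begin{proof}
Let $y\in\Sigma$ lie over $v$, with character $w$ and socle $S$. Nilpotent elements have trace zero, so $S\subset U$, and $c(v,e;t,t')=w(t')e(t)$ for $t\in S$. Take a general $v'$ in the cone, with data $s'_j,w'_j$. Then all $v(s_j')$ are nonzero. If $t\in S$ and $v(t)=v'(t)=0$, then
$$0=c(v,v';t,s_j')=c(v',v;s_j',t)=v(s'_j)\,w_j'(t)$$
for all $j$, so $t=0$. Thus $\dim S=2$ and $v|_S\neq0$.

Consequently $\omega|_{\Sigma_{\rm red}}$ is a rank $2$ bundle with a nowhere vanishing section. It is a globally generated bundle twisted by $L$, so its second Chern class is positive on every surface. Hence $\Sigma$ contains no surface.
\end{proof}

\subsection{The dimension of $M$}

\begin{Proposition}\label{dim}
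We have $m\leq2$.
\end{Proposition}
\begin{proof}
Suppose $m\geq3$.

\emph{Step 1: a flat connection.} Choose a local lift $v$ of $M$ to the cone. On one sheet put $\beta=(dv)(s)$, $p=(dw)(s)$ and $\kappa=\beta/f$. By \eqref{dual}, $ds=-\sum_i(dw_i)(s)\,s_i$. So \eqref{c} and its derivative give
$$c(v,e;s,s)=(1-\tfrac2k)e(s),\qquad c(dv,e;s,s)=2p\,e(s)+e(ds).$$
Now use the symmetry of $c$ on the pairs $(v,dv)$ and $(dv,dv)$. Since $v(ds)=df-\beta$, we find
$$(1-\tfrac2k)\beta=2pf+df-\beta,\qquad 2p\wedge\beta+d\beta=0 .$$
Equivalently,
\begin{equation}\label{flat}
\mu\kappa=2p+d\log f,\qquad d\kappa=0,\qquad\text{where }\mu=\frac{2\ell}{\ell+1}.
\end{equation}

Let $\tilde Y$ be the component of $\PP(\omega)$ dominating $Y$, with its ample tautological bundle $K$. The sections $U^*\subset H^0(K-L)$ extend $[s]$ to a morphism on $\tilde Y$. Replacing $v$ by $gv$ adds $d\log g$ to $\kappa=(dv)(s)/v(s)$. So $\kappa$ is a flat meromorphic connection, with poles only on the zero divisor $D$ of $f\theta\in H^0(K)$. On a resolution of $\tilde Y$, its residue cycle represents $c_1(L)$.

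\emph{Step 2: the residues.} By Lemma \ref{gor}, $\omega$ is invertible at a general point $y$ of each component of $D$. Take a disc in $M$ transverse to the image of that component, and let $I$ be the set of sheets tending to $y$. The coefficient of the component in the push-forward of the residue cycle is $\mathrm{Res}\sum_{i\in I}\kappa_i$.

Let $P$ be the matrix of the $k$ characters of $\CC\oplus U$. The $p_i$ are the diagonal entries of $dP\,P^{-1}$. Over the disc, the local factor at $y$ splits off the algebra. So $P=\mathrm{diag}(P_I,P')\,g$ with $g$ holomorphic and invertible, and
$$\sum_{i\in I}p_i=d\log\det P_I+(\text{a holomorphic form}).$$
The discriminant $(\det P_I)^2$ is, up to a unit, the norm of $\theta$ in a local trivialization of $\omega$. By \eqref{flat}, $\mu\,\mathrm{Res}\sum_I\kappa_i$ is therefore the order of the norm of $f\theta$. This is the coefficient of the component in $D$.

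Thus $K-\mu L$ has intersection number zero with any $m-1$ Cartier divisors on $\tilde Y$. By the Hodge index theorem it is numerically trivial \cite{Kl}.

\emph{Step 3: Riemann--Roch.} Now $L$ is ample on $\tilde Y$, so $\tilde Y\to Y$ is finite. Near any $y\in Y$, choose a section of $\omega$ that does not vanish on the fibre of $\tilde Y$ over $y$. It gives a map $\OO_Y\to\omega$ which is an isomorphism off $\Sigma$. Both sheaves are flat over the normal variety $M$, and $\Sigma$ has codimension at least $2$. So it is an isomorphism.

Hence $\omega$ is a line bundle numerically equivalent to $\mu L$. Euler characteristics are numerical invariants, so the Hilbert polynomial $h$ of $(M,L)$ satisfies
$$h(t)+\ell h(t+1)=h(t+\mu)+\ell h(t+\mu-1).$$
Expand both sides in the derivatives of $h$. As $\deg h\geq3$, the coefficients of $h'''$ agree, so $\ell=\mu^3+\ell(\mu-1)^3$. This reads $(\ell+1)^3=8\ell^2+(\ell-1)^3$ and forces $\ell=1$, a contradiction.
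\end{proof}

\subsection{Conclusion}
By Lemma \ref{small}, $D_x$ is irreducible, so $\phi$ has degree $2$. Also $\ell\leq3$ and $M=\PP^{\ell-1}$.

If $\ell=2$, then $Y$ is an integral curve with $\chi(\OO_Y)=1$. So it is $\PP^1$, and $X$ is of type (III).

Suppose $\ell=3$. The weight one space $H^0(Y,L)=U\oplus U$ embeds $Y$ as a quartic surface in $\PP^5$. If $Y$ were a scroll, possibly a cone, then $G=(\mathbb Z/3)^2$ would preserve a line of the ruling. That would give a weight one representation of dimension $2$. So $Y=\PP^2$, and $Y\to M$ is given by a net of conics without base points.

Let $J$ be the Jacobian cubic of the net. It is the section $\theta$ of $\omega=\OO(3)$. The sections of $U^*\otimes L$ generate $\omega$ and give holomorphic forms on $X'$. Hence $(P/J)\theta$ is holomorphic on $X'$ for every cubic $P$. Let $\Omega$ generate $H^0(K_{\PP^2}(3))$. For a general $\alpha\in\bigwedge^{n-2}W$, the tensor
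$$\Psi=\Big(\frac\Omega J\wedge\alpha\Big)\otimes\theta=\Big(\frac\Omega P\wedge\alpha\Big)\otimes\frac PJ\theta$$
is then a nonzero holomorphic bicanonical form on $X'$.

The involution $\sigma$ acts on $\OO\oplus(U\otimes L^{-1})$, hence on $Y$, covering $\iota$ and inverting $G$. The form $\Omega/J$ is an eigenvector of $G\rtimes\langle\sigma\rangle$, so it is $G$-invariant. Thus $\Psi$ descends to $X$.

Write $\sigma=\mathrm{diag}(1,1,-1)$ on $Y$. The net does not contain both $y_1y_3$ and $y_2y_3$, since it has no base points. It does contain an anti-invariant conic, since $\iota$ is nontrivial on $M$. So $\sigma$ has determinant $-1$ on the net, which gives $\sigma^*J=J$, while $\sigma^*\Omega=-\Omega$. Therefore $\sigma^*\Psi=-\Psi$. This contradiction excludes $\ell=3$.

\section{The case when $Z\neq\emptyset$}\label{nonempty}

By Proposition \ref{jump} and Lemma \ref{inv}, $\phi$ has degree $2$. Fix $\eta\in Z$, and put $u=u_\eta$.

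\subsection{The canonical pencil}

\begin{Proposition}\label{vertical}
We have $df\wedge u=0$.
\end{Proposition}
\begin{proof}
Give $L$ a metric with constant curvature. Let $\nabla$ be the $(1,0)$-part of the induced connection on $\E$ and on its flat twists. There is a complex linear isomorphism $\xi\mapsto\xi^\flat$ from $V$ to $\overline W=H^1(\OO_X)$ such that $[\bar\partial,\nabla_\xi]=\xi^\flat$.

\emph{Step 1.} Put $\hat u=(\nabla v_\eta)(s)$. Since $v_\eta(s)=0$, the forms $\hat u(\xi)\theta$ are holomorphic sections of $\omega_X\otimes\eta$. They are not all zero, as $D_x$ is smooth at $\eta$.

Cup product with $\theta$ identifies $\overline W$ with $H^1(\omega_X)$. So we can write $\hat u(\xi)\theta\cup\bar u=\theta\cup\gamma(\xi)$ with $\gamma:V\to\overline W$ linear, and $\gamma\neq0$ by Proposition \ref{jump}. From $\bar\partial((\nabla_\xi^2v_\eta)(s)\theta)=2\hat u(\xi)\theta\,\xi^\flat$ we get $\gamma(\xi)\wedge\xi^\flat=0$. After rescaling $u$,
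\begin{equation}\label{cup}
\hat u(\xi)\theta\cup\bar u=\theta\cup\xi^\flat .
\end{equation}

By Proposition \ref{jump}, $\hat u=u\circ T$ for a constant $T\in GL(V)$. Equation \eqref{cup} determines $T$ up to a scalar from the class of $u\wedge\bar u$. If $Z$ has several points, all the $u_{\eta'}$ come from one curve on an \'etale cover, so these classes are proportional. Thus the forms $(\nabla v_{\eta'})(s)$, $\eta'\in Z$, are all pointwise proportional to $\hat u$. So is $\sigma^*\hat u$.

\emph{Step 2.} We claim that $q_0$ and $q_1$ are restrictions of symmetric sections $Q_0,Q_1$ of $\E\otimes\E$. For $\psi\in H^0(K_X)$, the pairing $\mathrm{Tr}(gg'\psi)$ on $Ra_*\OO_X$ defines a class in $\mathbb H^0(\F\otimes^{\mathbf L}\F)$. Use the resolution \eqref{res}. Since $H^1(\HH\otimes\E)=0$, the only obstruction to lifting the class lies in $H^2(\HH\otimes\HH)$. It is the restriction of the pairing along $\HH^\vee[-1]\to Ra_*\OO_X$. Its components are therefore multiples of $\mathrm{Tr}(\bar u_{\eta'}\cup\bar u_{\eta''}\cup\psi)$, and these vanish by Proposition \ref{jump}. Take $\psi=\theta$ and $\psi=f\theta$, and symmetrize.

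Along a tangent vector killed by $\hat u$, Step 1 gives $\nabla s\in U_z$. Differentiate
$$Q_0(s,s)=1-\tfrac1k,\qquad Q_1(s,s)=(1-\tfrac2k)f,\qquad v(s)=f,$$
and use \eqref{forms} to eliminate $\nabla s$. The result is
\begin{equation}\label{df}
df\equiv(\nabla Q_1)(s,s)-f\,(\nabla Q_0)(s,s)+\tfrac2k(\nabla v)(s)\pmod{\hat u}.
\end{equation}

\emph{Step 3.} By \eqref{cup}, there are smooth sections $\nu(\xi)\theta$ of $\omega_X$, linear in $\xi$, with
$$\bar\partial(\nu(\xi)\theta)=\theta\,\xi^\flat-\hat u(\xi)\theta\,\bar u .$$
For $\psi\in H^0(K_X)$, the class $\psi\cup\bar u$ is zero, since it is orthogonal to $H^{n-1}(\eta)=\bar u_{-\eta}\wedge\bigwedge^{n-2}\overline W$. Write $\psi\bar u=\bar\partial\psi'$. Then
$$\nu(\xi)\theta\psi+\hat u(\xi)\theta\psi'$$
is a smooth section of $2K_X$ whose $\bar\partial$ is $\theta\psi\,\xi^\flat$.

The smooth sections $(\nabla_\xi Q_0)(s,s)\theta^2$, $(\nabla_\xi Q_1)(s,s)\theta^2$ and $(\nabla_\xi v)(s)\theta^2$ have the same property, with $\psi$ equal to $2(1-\frac1k)\theta$, $2(1-\frac2k)f\theta$ and $f\theta$ respectively. Two primitives differ by a bicanonical form. Substitute this in \eqref{df}. The coefficient of $f\nu$ is $2(1-\frac2k)-2(1-\frac1k)+\frac2k=0$, so
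$$df\equiv\sum_j\frac{\Psi_j+f\Psi_j'}{\theta^2}\,dz_j\pmod{\hat u},\qquad \Psi_j,\Psi'_j\in H^0(2K_X).$$
The left side is $\sigma$-invariant and the right side is anti-invariant. Hence $df$ is proportional to $\hat u=u\circ T$.

\emph{Step 4.} It remains to see that $T$ is a scalar. The bundle $\eta$ has no sections on the Stein factorization of $a$. So some coefficient $u(\xi)$ has a pole along a non-exceptional prime divisor $R$, which must be a ramification divisor. As $u$ is holomorphic on $X$, its direction in $W$ tends along $R$ to the conormal of $a(R)$. By Lemma \ref{fixed}, $f$ has a pole along $R$, so the direction of $df$ has the same limit. Thus the conormals of $a(R)$ are eigenvectors of the transpose of $T$. They form an irreducible family spanning $W$, so $T$ is a scalar.
\end{proof}

Let $\tilde X\to X$ be the cyclic cover defined by $\eta$. By the proposition, $u$ comes from the base $E$ of the Stein factorization of $f$ on $\tilde X$. So $E$ has positive genus, and $g:\tilde X\to E$ and $f:X\to\PP^1$ are morphisms. As $A$ is simple and $p_g=2$, the general fibre $F$ of $f$ is connected.

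The deck group acts faithfully on $u$, so $\tilde X$ is the normalization of $X\times_{\PP^1}E$. Therefore $\sigma$ lifts to $\tilde X$, acting trivially on $E$ and commuting with the deck group. This gives $\eta=\sigma^*\eta=\eta^{-1}$. So the deck group is generated by an involution $\tau$, and $E$ is elliptic. Let $N$ be the pull-back of $\OO_{\PP^1}(1)$ to $E$. Then $g^*N\subset\omega_{\tilde X}$.

\subsection{The general fibre}

\begin{Lemma}\label{chi}
We have $\chi(\omega_F)=2$.
\end{Lemma}
\begin{proof}
By \cite[Theorem A]{PPS}, $R^ig_*\omega_{\tilde X}$ is the direct sum of an ample bundle, of degree $e_i\geq0$, and of torsion line bundles, of which $t_i$ are trivial. Constant forms restrict injectively to $F$ in degrees less than $n$, so $t_i\geq\binom n{i+1}$. Proposition \ref{jump} and the Leray sequence give
$$t_0+e_0=n+2,\qquad t_{i-1}+t_i+e_i=\binom ni+\binom n{i+1}\quad(i\geq1).$$
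Hence $t_i=\binom n{i+1}$, $e_0=2$, and $e_i=0$ for $i>0$. The ample part of $g_*\omega_{\tilde X}$ has degree $2$ and contains $N$, so it is $N$. The lemma follows by adding up the ranks with signs, once we exclude nontrivial torsion summands.

By duality and conjugation, such a summand gives $0\neq e\in\mathrm{Pic}^0(E)$ and $\beta\in H^0(\Omega^p_{\tilde X}\otimes e^{-1})$ with $\beta|_F\neq0$. We may take $\beta$ to be an eigenvector of $\sigma$. For suitable $\alpha\in\bigwedge^{n-p}W$ and $\alpha'\in\bigwedge^{n-p-1}W$, the forms $\beta\wedge\alpha$ and $\beta\wedge u\wedge\alpha'$ are nonzero, with opposite eigenvalues. Let $\psi$ be the one with eigenvalue $(-1)^{n-1}$.

For $y\in H^0(N\otimes e)\subset H^0(\omega_{\tilde X}\otimes e)$, the form $\psi y+\tau^*(\psi y)$ is an anti-invariant bicanonical form on $X$, so it is zero. Hence the ratio of any two such $y$ is $\tau$-invariant. Then $|N\otimes e|=|N|$, which contradicts $e\ne0$.
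\end{proof}

\subsection{Conclusion}
The fibre of $f$ over a branch point of $E\to\PP^1$ has the form $2F_1$. Since $F_1$ is nef, $\omega_X(F_1)$ has no higher direct images under $a$. So neither has $\omega_{F_1}$. Put $\mathcal S=a_*\omega_{F_1}$. Then $\mathrm{ch}(a_*\omega_F)=2\,\mathrm{ch}(\mathcal S)$, and $\chi(\mathcal S)=1$ by Lemma \ref{chi}.

The sheaf $\omega_X(F_1)$ is a summand of the push-forward of the canonical bundle of a smooth double cover branched along $F$. So only finitely many twists of $\mathcal S$ have higher cohomology. As $\mathcal S$ is supported on a divisor, it is M-regular. As in \eqref{res}, its dual transforms to a line bundle twisted by the ideal of a finite scheme. Since $\mathcal S$ has rank zero,
$$\mathrm{ch}(\mathcal S)=\ell_1(e^{\lambda_1}-1)$$
for some $\ell_1>0$ and some rational class $\lambda_1$.

By Lemma \ref{fixed}, $a_*F=a_*K_X=2c_1(\F)$, so $\ell_1\lambda_1=\ell\lambda$. Also $\ell_1\lambda_1^n=\ell\lambda^n=n!$. Hence $\ell_1=\ell$ and $\lambda_1=\lambda$. Grothendieck--Riemann--Roch now gives $a_*K_F=2\ell\lambda^2=\lambda\cdot a_*F$, so
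$$(K_F-\lambda)\cdot\lambda^{n-2}=0\quad\text{on }F.$$
The coordinates of $s\theta$ are sections of $K_{X'}-L$. Therefore $[s]$ is constant on each component of the preimage of $F$ in $X'$.

Let $X'\to C\to\PP^1$ be the Stein factorization of $f$, so that $C/G=\PP^1$. The map $[s]$ factors through $C$, and its image spans the projective space of $U$, on which $G$ acts faithfully. So $G$ acts faithfully on $C$, and the preimage of $F$ has $\ell^2$ components. Each of them pushes forward to a divisor of class $2L/\ell$ on $B$. Riemann--Roch gives $\ell(2/\ell)^n\geq1$, so $\ell\leq2$ because $n\ge 3$.

By \eqref{res}, $\ell=k=2$ and $Z=\{\eta\}$. Now $U_z$ is a line, and $[s]$ is the map given by the pencil $|t_\eta^*L|$. The fibres of $X'\to C$ map birationally onto the members of this pencil. So $X'$ is equivariantly birational to $B\times_{\PP^1}C$, where $[s]:C\to\PP^1$ has degree $2$. The branch divisor on $B$ has class $2\varphi^*c_1(\F)=4L$, so $C$ is elliptic. Thus $X$ is of type (IV).

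\section{The existence of the four types}\label{exist}

For type (I) see \cite[Theorem A]{BLNP}. Data of types (III) and (IV) exist on every $(B,L)$. Indeed, let $G$ act on $\PP^1$ by $t\mapsto-t$ and $t\mapsto1/t$. For general $b\in\CC$, take
$$t=\frac{y(y^2+b)}{by^2+1}\qquad\text{or}\qquad y^2=t^4+bt^2+1.$$
In the first case $G$ acts by $y\mapsto-y$ and $y\mapsto1/y$. In the second it acts by $(t,y)\mapsto(-t,y)$ and $(t,y)\mapsto(1/t,y/t^2)$.

Now take any data of type (II), (III) or (IV). Let $X_0$ be the resulting variety, $X$ a resolution, and $a$ the map to $A$, where $A=B/G$ in the last two cases. In those cases $B\times_{\PP^1}C$ is an integral divisor in $|L\boxtimes N|$ on $B\times C$, where $N$ is now the pull-back of $\OO(1)$ to $C$. So $X_0$ is Gorenstein, and pluricanonical forms on $X$ are sections of powers of $\omega_{X_0}$.

\subsection{The Albanese variety}
Adjunction gives $a_*\omega_{X_0}=\OO\oplus\F_0$. For types (II) and (III), $\F_0=\E$. For type (IV), $\F_0$ is the quotient of $\E$ by the torsion line bundle attached to the nontrivial character $H^0(K_C)$ of $G$.

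Write $a_*\omega_X=\OO\oplus\F$ with $\F\subset\F_0$. Only finitely many twists of $\F$ have higher cohomology. If $\chi(\F)$ were zero, $\F$ would be homogeneous, whereas $c_1(\F)\neq0$ because $a$ is ramified along a non-exceptional divisor. So $\chi(\omega_X)>0$, and $X$ is of general type.

For general $\xi$, the sheaf $\F\otimes\xi$ contains the unique section of $\F_0\otimes\xi$. These sections generate $\F_0$, so $\F=\F_0$. Then $H^{n-1}(\F)=0$ and $q(X)=n$. Thus $\mathrm{Alb}(X)$ is isogenous to $A$, and is simple.

\subsection{The bicanonical involution}
It suffices to lift $-1_A$ to an involution of $X_0$ acting by a scalar on $H^0(\omega_{X_0}^2)$.

For type (II), take $\Theta$ symmetric. We have $H^0(\omega_{X_0}^2)=H^0(2\Theta)\oplus H^0(\Theta)$. The first summand consists of even functions, so $-1$ lifts. The second is a line on which the deck involution changes sign. One of the two lifts therefore works.

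For types (III) and (IV), choose the origin of $B$ so that all sections of $L$ are even. We can identify $H^0(K_C+N)$ with $U^*$ as a representation of the theta group. By adjunction, $H^0(\omega_{X_0}^2)$ is a quotient of
$$\big(H^0(B,2L)\otimes H^0(C,2K_C+2N)\big)^G.$$
The space $U^*\otimes U^*$ is the sum of four distinct characters. By Lemma \ref{parity}, $-1$ acts by a scalar on each of the four corresponding eigenspaces of $H^0(2L)$. The scalar is $+1$ on the three that correspond to $\mathrm{Sym}^2U^*$.

For type (III), $H^0(2K_C+2N)=\mathrm{Sym}^2U^*$, and $(-1,\mathrm{id}_C)$ works. For type (IV), $H^0(2K_C+2N)$ is the sum of $\mathrm{Sym}^2U^*$ and a line on which the deck involution $j$ of $C\to\PP^1$ changes sign. So one of $(-1,\mathrm{id}_C)$ and $(-1,j)$ works. This finishes the proof of Theorem \ref{main}.

\begin{Remark}
This last section also applies when $n=2$. The surfaces of types (III) and (IV) then appear to be missing from the list of \cite{CM}. No result of that paper is used here.
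\end{Remark}

\end{document}
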